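\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\NR}{\operatorname{NR}}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\Go}{\textup{G\"o}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}\newcommand{\bF}{\mathbb F}
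\newcommand{\bK}{\mathbb K}\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bU}{\mathbb U}
\newcommand{\bZ}{\mathbb Z}

\title{When almost free implies Whitehead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a supercompact cardinal we obtain two universes in which there are almost
free, non-free abelian groups in every regular uncountable cardinal. The first
satisfies GCH and has an inaccessible $\kappa$ such that the Whitehead groups,
of whatever size, are exactly the $\kappa$-free groups. In the second, where CH
fails, every almost free group is Whitehead. Shelah answered a question of
G\"obel at one inaccessible cardinal, and asked for the same at successors of
regular and of singular cardinals, and at many cardinals at once. The first
universe gives all of these with GCH. The second gives every regular uncountable
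cardinal, which GCH does not allow.
\end{abstract}

\section*{Annotated Content}

\noindent\textbf{Section 0: Introduction.} The problem, the two main theorems,
and the background on groups and on forcing.

\smallskip\noindent\textbf{Section 1: Pliable trees.} The forcing notions to be
iterated at an inaccessible $\kappa$.

\smallskip\noindent\textbf{Section 2: The example.} The partial splittings of an
extension form a pliable tree.

\smallskip\noindent\textbf{Section 3: The iteration theorem.} A generic
non-reflecting set stays stationary in $({<}\kappa)$-support iterations of
pliable trees.

\smallskip\noindent\textbf{Section 4: The Axiom.} This takes care of groups of
cardinality $\kappa$.

\smallskip\noindent\textbf{Section 5: The other cardinals.} We add
non-reflecting sets everywhere, and show that $\kappa$-free groups still
decompose into pieces of size at most $\kappa$.

\smallskip\noindent\textbf{Section 6: The applications.} The main theorems are
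deduced.

\setcounter{section}{-1}
\section{Introduction}

All groups are abelian. A group $G$ is \emph{$\lambda$-free} if its subgroups of
size ${<}\lambda$ are free. It is \emph{strongly $\lambda$-free} if, in
addition, each of them lies in a subgroup $G'$ of size ${<}\lambda$ with $G/G'$
$\lambda$-free. As in \cite{Sh587}, $G$ is \emph{almost free in $\lambda$} if it
is strongly $\lambda$-free, has cardinality $\lambda$, and is not free. It is
\emph{Whitehead} if $\Ext(G,\bZ)=0$.

Where almost free groups exist, one can often construct them with no non-zero
homomorphism to $\bZ$. Under GCH, G\"obel and Shelah \cite{GS} did so in every
$\aleph_n$, $0<n<\omega$. G\"obel asked whether, under GCH, almost free groups
may exist in some cardinal without any of them being complicated. For regular
uncountable $\lambda$ let us write
\[\Go(\lambda):\quad\text{there are almost free groups in $\lambda$, and all of
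them are Whitehead.}\]
Using his theory of $({<}\kappa)$-support iterations, Shelah \cite{Sh587} forced
GCH $+\ \Go(\kappa)$ for one inaccessible $\kappa$. In \S0.1 of that paper he
raised the following.

\begin{problem}
Can $\Go(\lambda)$ hold at successors of regular cardinals, at successors of
singular cardinals, at small cardinals, at many cardinals at once?
\end{problem}

Our main results are these.

\begin{theorem}\label{A}
Assume GCH and let $\kappa$ be supercompact. In some cofinality preserving class
forcing extension, GCH holds and:
\begin{description}
\item[(a)] there are almost free groups in every regular uncountable cardinal;
\item[(b)] for every group $G$ the following are equivalent: $G$ is Whitehead;
$G$ is $\kappa$-free; $\Ext(G,N)=0$ for all groups $N$ of size ${<}\kappa$;
\item[(c)] every Whitehead group is the union of a continuous chain whose
factors are Whitehead groups of size $\leq\kappa$.
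\end{description}
In particular $\Go(\lambda)$ holds for every regular $\lambda\geq\kappa$.
\end{theorem}

\begin{theorem}\label{B}
Under the same assumptions, in some cofinality preserving class forcing
extension Martin's Axiom holds, $2^{\aleph_0}=\kappa$, and $\Go(\lambda)$ holds
for every regular uncountable $\lambda$. Moreover, for $\lambda\geq\aleph_2$
every $\lambda$-free group of cardinality $\lambda$ is Whitehead.
\end{theorem}

The model of \cite{Sh587} is a set forcing extension of $L$. So it contains
$\lambda$-free non-Whitehead groups for every $\lambda$, and it leaves open
whether an almost free group can always be turned into an equally free
complicated group of larger size. Theorem \ref{A} shows that it cannot, even
with GCH and with almost free groups available in all regular uncountable
cardinals. Indeed, Whitehead groups are separable \cite{EM}, so in that model
every non-zero $\kappa$-free group has a summand $\bZ$.

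Two features of the statements cannot be avoided. By \cite{GS}, GCH must fail in
Theorem \ref{B}. By \cite{Sh914}, a cardinal $\kappa$ as in the conclusion of
Theorem \ref{A} must be inaccessible; see also \cite{Sh667} for the obstacles at
successors of singular cardinals.

The point of both theorems is that they hold together with incompactness at
every regular uncountable cardinal. Without this demand one may arrange that
sufficiently free groups are simply free, as in Ben David \cite{BD} and
Magidor--Shelah \cite{MS}, and below the continuum one may use Martin's Axiom as
in \cite{Sh44}. The closest result known to us for groups of unrestricted size
is Shelah's \cite{Sh1028}: consistently, with a large continuum, every non-zero
$\aleph_{\omega_1\cdot\omega}$-free group has a non-zero homomorphism to $\bZ$.

Sections 1--4 deal with the cardinal $\kappa$. Their conclusion is in substance
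Case B of \cite{Sh587} for a generic set of ordinals of countable cofinality,
and our game and the strategy in Section 2 are modelled on the ones there. The
proof of the iteration theorem is different. In place of trees of conditions we
decode the iteration from a product and alter one generic object, in the spirit
of Woodin's surgery argument (see \cite{Cu}). Section 5 passes from $\kappa$ to
all larger cardinals. The idea of reviving a large cardinal by destroying a
generic object is Kunen's \cite{Ku}, and it is used at $\kappa$ in \cite{Sh587}.
We use it to make every $\kappa$-free group free in a $\kappa^+$-cc extension,
and then read off a decomposition of the group in the ground model.

\subsection{Background: abelian groups}

A \emph{continuous chain} is an increasing continuous sequence of subgroups
$G_\alpha$ with $G_0=0$; its \emph{factors} are the groups
$G_{\alpha+1}/G_\alpha$. We write
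$S^\nu_\sigma=\{\delta<\nu:\cf(\delta)=\sigma\}$. All parts of the next fact may
be found in \cite{EM}.

\begin{fact}\label{groups}
\begin{enumerate}
\item (Eklof's lemma.) If $G$ is the union of a continuous chain whose factors
$H$ satisfy $\Ext(H,N)=0$, then $\Ext(G,N)=0$. If the factors are free, so is
$G$.
\item By Pontryagin's criterion, freeness of a countable group is absolute.
\item (\cite{Sh44,Sh52}.) If $\diamondsuit(A)$ holds for every stationary subset
$A$ of every regular uncountable $\nu<\kappa$, then every Whitehead group is
$\kappa$-free.
\item (See \cite{Ek} and \cite[Ch.~VII]{EM}.) Let $\sigma<\nu$ be regular, and
let $S^\nu_\sigma$ have a non-reflecting stationary subset. If $\sigma=\omega$,
or there is an almost free group in $\sigma$, then there is an almost free group
in $\nu$.
\item (\cite{Sh44}.) Under ${\rm MA}_{\aleph_1}$, strongly $\aleph_1$-free
groups of size $\aleph_1$ are Whitehead.
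\end{enumerate}
\end{fact}

Given an epimorphism $f:H\to G$, a \emph{lifting} of a subgroup $A\subseteq G$
is a homomorphism $\varphi:A\to H$ with $f\circ\varphi={\rm id}_A$. If $A'/A$ is
free, every lifting of $A$ extends to $A'$. Liftings of $A$ and of $A'$ that
agree on $A\cap A'$ have a common extension to $A+A'$.

\begin{definition}
Let $\kappa$ be inaccessible and $S\subseteq S^\kappa_\sigma$. A group $G$ has
\emph{type $S$} if it is the union of a continuous chain
$\langle G_\alpha:\alpha<\kappa\rangle$ of subgroups of size ${<}\kappa$ such
that $G/G_\alpha$ is $\kappa$-free for all $\alpha\in\kappa\setminus S$.
\end{definition}

\begin{remark}\label{reindex}
It suffices that $G$ be $\kappa$-free and that $G/G_\alpha$ be $\kappa$-free for
$\alpha\in C\setminus S$, where $C$ is a club. [Why? Let $E$ be the closure in
$\kappa$ of $\{0\}\cup(C\setminus S)$, and pass to the chain
$\langle G_{\min(E\setminus\alpha)}:\alpha<\kappa\rangle$.]
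\end{remark}

\subsection{Background: forcing}

Larger conditions are stronger. ``Inaccessible'' means strongly inaccessible,
and ``$\nu$-directed closed'' refers to directed sets of size ${<}\nu$. The
length of a sequence $x$ is $\lh(x)$.

For regular $\sigma<\nu$, the forcing $\NR(\nu,\sigma)$ consists of the
functions $s:\beta+1\to2$, $\beta<\nu$, such that
$s^{-1}\{1\}\subseteq S^\nu_\sigma$ and $s^{-1}\{1\}$ is non-stationary in every
$\xi\leq\beta$ of uncountable cofinality. It is ordered by extension. For
$S\subseteq\nu$, the forcing $\bR_S$ consists of the closed bounded subsets of
$\nu$ disjoint from $S$, ordered by end extension. The following is standard
(see \cite{Cu}).

\begin{fact}\label{NR}
Assume $\nu^{<\nu}=\nu$.
\begin{enumerate}
\item $\NR(\nu,\sigma)$ has size $\nu$, is $\sigma^+$-directed closed and
$\nu$-strategically closed, and adds a non-reflecting stationary set
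$S\subseteq S^\nu_\sigma$.
\item $\NR(\nu,\sigma)*\bR_S$ has a $\nu$-directed closed dense subset of size
$\nu$.
\item A $\nu$-strategically closed forcing adds no ${<}\nu$-sequences of
ordinals and preserves stationary subsets of $\nu$.
\end{enumerate}
\end{fact}

\section{Pliable trees}

\begin{hypothesis}
In Sections 1--4, $\kappa$ is inaccessible and $S\subseteq S^\kappa_\omega$.
\end{hypothesis}

\begin{definition}
\begin{enumerate}
\item A \emph{tree} is a non-empty set $T\subseteq{}^{<\kappa}\kappa$, closed
under initial segments and with levels of size ${<}\kappa$, in which every node
has extensions of all greater lengths ${<}\kappa$. As a forcing it is ordered by
extension.
\item $T$ is \emph{$S$-closed} if for limit $\xi\in\kappa\setminus S$ it
contains every $x\in{}^\xi\kappa$ whose proper initial segments are in $T$.
\item A sequence $\bar\delta=\langle\delta_n:n<\omega\rangle$ of infinite
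cardinals below $\kappa$ is \emph{fast} if $\cf(\delta_{n+1})>\delta_n$ for all
$n$.
\item For fast $\bar\delta$ and $x_0\in T$ with $\lh(x_0)\leq\delta_0$, the game
$\mathcal G(T,\bar\delta,x_0)$ has $\omega$ rounds. In round $n$ the player COM
chooses
\[z_n\in T\cap V_{\delta_{n+1}}\quad\text{with }x_n\subseteq z_n\text{ and }
\lh(z_n)>\delta_n.\]
Then INC chooses $x_{n+1}\in T$ with $z_n\subseteq x_{n+1}$ and
$\lh(x_{n+1})\leq\delta_{n+1}$. COM wins if he can always move and
$\bigcup_nx_n\in T$.
\item $T$ is \emph{pliable} if it is $S$-closed and there is a club
$E\subseteq\kappa$ such that COM has a winning strategy in each of these games
with $\bar\delta$ taken from $E$.
\end{enumerate}
\end{definition}

\begin{remark}\label{abs}
The tree ${}^{<\kappa}2$ is pliable. All the games and strategies above belong
to $V_\kappa$. Hence ``$E$ witnesses that $T$ is pliable'' is absolute between
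universes with the same $V_\kappa$.
\end{remark}

\section{The example}

Let $\langle G_\alpha:\alpha<\kappa\rangle$ witness that $G$ has type $S$, and
let $f:H\to G$ be an epimorphism whose kernel has size ${<}\kappa$. Let
$T_\alpha$ be the set of liftings of $G_\alpha$ that extend to $G_{\alpha+1}$.
If $\alpha\notin S$, then every lifting of $G_\alpha$ extends to every later
$G_\beta$. Since successor ordinals are not in $S$, the members of each
$T_\alpha$ extend to all later levels.

Number the liftings of each $G_{\beta+1}$ by ordinals below $\kappa$, and
identify $\varphi\in T_\alpha$ with the sequence of the numbers of
$\varphi\rest G_{\beta+1}$, $\beta<\alpha$. The $T_\alpha$ are then the levels
of an $S$-closed tree $T^f$. A cofinal branch of $T^f$ gives a lifting of $G$.

\begin{proposition}\label{example}
$T^f$ is pliable.
\end{proposition}

\begin{proof}
Let $E$ be the club of infinite cardinals $\delta<\kappa$ such that
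$|G_\delta|\leq\delta$ and $T_\beta\subseteq V_\delta$ for all $\beta<\delta$.
Take a fast $\bar\delta$ from $E$, with limit $\delta$, and put
$F=G_{\delta+1}$. For $n\geq1$ we have $\cf(\delta_n)>\omega$, so
$F/G_{\delta_n}$ is free. The group $F$ is free as well. Fix a basis in each of
these countably many groups.

Call a subgroup of $F$ \emph{closed} if its image in each of these groups is
spanned by a part of the basis. Every infinite subset of $F$ lies in a closed
subgroup of the same size, and increasing unions of closed subgroups are closed.
So there are closed $A_0\subseteq A_1\subseteq\cdots$ with $|A_n|\leq\delta_n$
whose union $A$ includes $G_\delta$.

During the play COM chooses liftings $\varphi_n$ of $F$ such that
\[x_n\subseteq\varphi_n\quad\text{and}\quad
\varphi_{n+1}\rest A_n=\varphi_n\rest A_n.\]
He starts with any $\varphi_0\supseteq x_0$. In round $n$, since
$|A_n|<\cf(\delta_{n+1})$, he finds $\beta\in(\delta_n,\delta_{n+1})$ with
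$A_n\cap G_{\delta_{n+1}}\subseteq G_\beta$, and plays
$z_n=\varphi_n\rest G_\beta$. He extends the answer $x_{n+1}$ to a lifting
$\psi$ of $G_{\delta_{n+1}}$. By the choice of $\beta$, the liftings $\psi$ and
$\varphi_n\rest A_n$ agree on their common domain. As
$F/(A_n+G_{\delta_{n+1}})$ is free, they have a common extension
$\varphi_{n+1}$ to $F$.

In the end $\bigcup_n(\varphi_n\rest A_n)$ is a lifting of $A$. Its restriction
to $G_\delta$ is $\bigcup_nx_n$, because each element of $G_\delta$ lies in
$A_n\cap\dom(x_n)$ for all large $n$. Since $F/A$ is free, this lifting extends
to $F$. Thus $\bigcup_nx_n\in T_\delta$.
\end{proof}

\section{The iteration theorem}

\begin{hypothesis}\label{iter}
$\langle\bP_\alpha,\dot\bQ_\alpha:\alpha<\gamma\rangle$, $\gamma\geq1$, is a
$({<}\kappa)$-support iteration with limit $\bP_\gamma$. Its first step is
$\NR(\kappa,\omega)$, which adds $S$. For $\alpha>0$, $\dot\bQ_\alpha$ names a
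pliable tree, with witnessing club $\dot E_\alpha$.
\end{hypothesis}

Of a condition $p$ we ask that $p\rest\alpha$ force
$p(\alpha)\in\dot\bQ_\alpha$, and stronger conditions have larger domains. A
condition $r$ belongs to the generic filter if and only if each $r(\alpha)$ is
interpreted as a member of the generic filter at $\alpha$. [Why? If $p$ forces
the latter, then the coordinatewise union of $p$ and $r$ is a condition.]

\begin{definition}
A condition $(p,c)\in\bP_\gamma*\bR_S$ is \emph{flat of height $\beta$} if
$c\in V$, $\max(c)=\beta$, $\dom(p(0))=\beta+1$, and for
$0<\alpha\in\dom(p)$ the entry $p(\alpha)$ is the canonical name of a member of
${}^\beta\kappa$.
\end{definition}

\begin{proposition}\label{flat}
The flat conditions form a $\kappa$-directed closed dense subset of
$\bP_\gamma*\bR_S$, and they satisfy the $\kappa^+$-cc. Hence $\bP_\gamma$ is
$\kappa^+$-cc and adds no ${<}\kappa$-sequences of ordinals.
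\end{proposition}

\begin{proof}
Given a directed set of fewer than $\kappa$ flat conditions, take unions
coordinatewise. Let $\beta$ be the supremum of the heights. If it is not
attained, add $\beta$ to $c$ and put $p(0)(\beta)=0$; then $c$ witnesses
non-reflection at $\beta$. By induction on the coordinates, using $S$-closure at
$\beta\notin S$, the result is a flat upper bound.

We prove density by induction on $\gamma$. Note that it yields flat extensions
of arbitrarily large height, as we may first extend $c$. The case $\gamma=1$ is
clear, and so is the case $\cf(\gamma)\geq\kappa$.

Let $\gamma=\alpha+1>1$, and let $(p,c)$ be given, without loss of generality
with $c\in V$. By the induction hypothesis $\dot\bQ_\alpha$ is forced to be a
subset of $V$. So we can choose increasing flat conditions
$(q_n,c_n)\geq(p\rest\alpha,c)$ in $\bP_\alpha*\bR_S$, of heights $\beta_n$, and
sequences $x_0\subseteq x_1\subseteq\cdots$, such that
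\[q_n\Vdash p(\alpha)\subseteq x_n\in\dot\bQ_\alpha\quad\text{and}\quad
\lh(x_n)<\beta_n<\lh(x_{n+1}).\]
The flat bound of the $(q_n,c_n)$, with $\bigcup_nx_n$ put at $\alpha$, is as
required.

If $\gamma$ is a limit of cofinality ${<}\kappa$, take an increasing continuous
cofinal sequence $\langle\gamma_i:i<\cf(\gamma)\rangle$ with $\gamma_0\geq1$.
Choose increasing flat $(q_i,c_i)\geq(p\rest\gamma_i,c)$ in
$\bP_{\gamma_i}*\bR_S$. At successor steps apply the induction hypothesis to
$(q_i\cup p\rest[\gamma_i,\gamma_{i+1}),c_i)$. At limit steps, and at the end,
take the flat bound.

Finally, by the $\Delta$-system lemma, among $\kappa^+$ flat conditions there
are two with the same $c$ that agree on their common coordinates. Their union is
a condition.
\end{proof}

\begin{theorem}\label{stat}
$\bP_\gamma$ forces that $S$ is stationary.
\end{theorem}

\begin{proof}
We first describe how an arbitrary function codes a node of a tree. Let $T$ be
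$S$-closed, let $c\in\bR_S$ with $\max(c)=\beta$, and let
$e:\beta\to{}^{<\kappa}\kappa$. Define an increasing sequence
$\langle y_\xi:\xi\leq\beta\rangle$, starting with $y_0=\emptyset$ and taking
unions at limits. Put $y_{\xi+1}=e(\xi)$ if
\[\xi\in c,\qquad y_\xi\subseteq e(\xi)\in T,\qquad
\lh(y_\xi)\leq\xi<\lh(e(\xi)),\]
and $y_{\xi+1}=y_\xi$ otherwise. If the sequence changes cofinally often below a
limit $\xi$, then $\xi\in c$ and $\lh(y_\xi)=\xi$. Hence all $y_\xi$ belong to
$T$. Let $\dec(T,c,e)=y_\beta$.

Let $\bA$ consist of the tuples $a=(s,c,u,h)$ such that $(s,c)$ is a flat
condition of $\bP_1*\bR_S$, say of height $\beta$,
$u\subseteq\gamma\setminus\{0\}$ has size ${<}\kappa$, and
$h:u\times\beta\to{}^{<\kappa}\kappa$. Order $\bA$ by extension in each entry
(end extension for $c$). Increasing sequences of length ${<}\kappa$ have least
upper bounds, formed as in \ref{flat}. Define $\pi(a)\in\bP_\gamma$, with domain
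$u\cup\{0\}$, by
\[\pi(a)(0)=s,\qquad
\pi(a)(\alpha)=\text{a name for }\dec(\dot\bQ_\alpha,c,h(\alpha,\cdot)).\]
The map $\pi$ is order preserving.

\begin{claim}\label{proj}
Every $p\in\bP_\gamma$ is below some $\pi(a)$. If $D\subseteq\bP_\gamma$ is open
dense, then $\pi^{-1}[D]$ is open dense in $\bA$.
\end{claim}

\begin{proof}[Proof of the claim]
Call $a$ \emph{short} if the values of $h$ have length at most the height
$\beta$ of $a$. Short conditions are dense: raise the height and fill $h$ with
empty sequences. The weakest condition is short. So it is enough to show that if
$a$ is short and $q\geq\pi(a)$, then $\pi(a')\geq q$ for some $a'\geq a$.

Take a flat $(q',c')\geq(q,c)$ of height ${>}\beta$. Let
$a'=(q'(0),c',\dom(q')\setminus\{0\},h')$, where $h'\supseteq h$,
$h'(\alpha,\beta)=q'(\alpha)$, and all other new values are empty. Suppose
inductively that $\pi(a')\rest\alpha\geq q'\rest\alpha$. This condition forces
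that in row $\alpha$ the node $y_\beta$ has length $\leq\beta$ and is included
in $q'(\alpha)\in\dot\bQ_\alpha$. So it forces $\pi(a')(\alpha)=q'(\alpha)$.
\end{proof}

Now let $p\in\bP_\gamma$, and let $\dot C$ name a club of $\kappa$. Let $\chi$
be large. For $M\prec(H(\chi),\in)$, say that $a\in\bA$ is \emph{complete over
$M$} if every open dense subset of $\bA$ from $M$ has a member $b\in M$ with
$b\leq a$. Choose increasing sequences of models $M_n\prec(H(\chi),\in)$ and of
conditions $a_n=(s_n,c_n,u_n,h_n)$ such that:
\begin{description}
\item[(i)] the iteration, $\langle\dot E_\alpha:0<\alpha<\gamma\rangle$, $\pi$
and $\dot C$ belong to $M_0$, and $\pi(a_0)\geq p$;
\item[(ii)] $\delta_n=M_n\cap\kappa$ is an ordinal below $\kappa$,
$|M_n|=\delta_n$, and $M_{n+1}$ is closed under $\delta_n$-sequences;
\item[(iii)] $a_n$ is complete over $M_n$, and it is the least upper bound of an
increasing sequence of members of $\bA\cap M_n$.
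\end{description}
[How? Put $\delta_{-1}=\omega$. At step $n$ build increasing sequences of models
$N_i$ of size ${<}\kappa$ and of conditions $b_i$, for $i<\delta_{n-1}^+$, above
the previous choices. Take $b_i$ in all open dense sets from $N_i$. Put into
$N_{i+1}$ the condition $b_i$, the $\delta_{n-1}$-sequences from $N_i$, and all
ordinals up to $\sup(N_i\cap\kappa)+|N_i|$. Then pass to the limit.]

It follows that $\bar\delta$ is fast, $M_n\cap V_\kappa=V_{\delta_n}$,
$\max(c_n)=\delta_n$, $u_n=(M_n\cap\gamma)\setminus\{0\}$, and the values of
$h_n$ lie in $V_{\delta_n}$. Put $\delta=\sup_n\delta_n$, $u=\bigcup_nu_n$ and
$h=\bigcup_nh_n$.

A \emph{patch} is a function $m$ that assigns to each pair $(\alpha,n)$ with
$\alpha\in u_n$ a member of ${}^{<\kappa}\kappa\cap V_{\delta_{n+1}}$. Let $h^m$
be obtained from $h$ by putting $m(\alpha,n)$ at the place $(\alpha,\delta_n)$,
for all these pairs. Let $a^m_n=(s_n,c_n,u_n,h^m\rest(u_n\times\delta_n))$.

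\begin{claim}\label{patch}
For every patch $m\in V$ and every $n$, the condition $a^m_n$ is complete over
$M_n$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $a^m_0=a_0$. For $n>0$ the changes are confined to the set
$Z=\{(\alpha,\delta_k):k<n,\ \alpha\in u_k\}$, which has size at most
$\delta_{n-1}$. By (ii), $h\rest Z$ and $h^m\rest Z$ belong to $M_n$.

Consider the open dense set $\bA_Z$ of conditions whose last entry is defined on
$Z$. Let $\Phi$ act on $\bA_Z$ by transposing, at each $z\in Z$, the two values
$h(z)$ and $h^m(z)$. Then $\Phi\in M_n$ is an involutive automorphism of $\bA_Z$
and $\Phi(a_n)=a^m_n$. Given an open dense $D\in M_n$, choose
$b\in\Phi[D\cap\bA_Z]\cap M_n$ with $b\leq a_n$. Then $\Phi(b)\in D\cap M_n$ and
$\Phi(b)\leq a^m_n$.
\end{proof}

We now define $q\in\bP_\gamma$ with domain $u\cup\{0\}$. Let
$q(0)=\bigcup_ns_n\cup\{(\delta,1)\}$; this is a condition because
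$\cf(\delta)=\omega$. By induction on $\alpha\in u$ we choose
$\bP_\alpha$-names for $q(\alpha)$ and for row $\alpha$ of a patch $m$, so that
$q\rest\alpha$ forces
\[(\otimes)_\alpha\qquad
\dec(\dot\bQ_\alpha,c_n,h^m(\alpha,\cdot)\rest\delta_n)\subseteq
q(\alpha)\in\dot\bQ_\alpha\quad\text{whenever }\alpha\in u_n.\]

Suppose that this has been done below $\alpha\in u\cup\{\gamma\}$, and let
$\mathbf G\subseteq\bP_\alpha$ be generic with $q\rest\alpha\in\mathbf G$. By
\ref{flat}, the rows chosen so far, as interpreted by $\mathbf G$, form an
object of $V$. Extend it in $V$ to a patch $m$. The demands
$(\otimes)_{\alpha'}$ for $\alpha'<\alpha$ give
$\pi(a^m_n)\rest\alpha\in\mathbf G$ for all $n$. So by \ref{proj} and
\ref{patch},
\begin{description}
\item[$(*)$] if $\alpha\in M_n$, then $\mathbf G\cap M_n$ meets every open dense
subset of $\bP_\alpha$ from $M_n$; hence $M_n[\mathbf G]\cap\kappa=\delta_n$.
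\end{description}

Assume $\alpha\in u$, and let $k$ be least with $\alpha\in u_k$. Work in
$V[\mathbf G]$, and let $T$ and $E$ interpret $\dot\bQ_\alpha$ and
$\dot E_\alpha$. By $(*)$, $\delta_n\in E$ for $n\geq k$. The node
$x_k=\dec(T,c_k,h(\alpha,\cdot)\rest\delta_k)$ has length $\leq\delta_k$. Let
COM follow a winning strategy in
$\mathcal G(T,\langle\delta_n:n\geq k\rangle,x_k)$, with the rounds numbered
from $k$. When he plays $z_n$, we set $m(\alpha,n)=z_n$ and let INC answer
\[x_{n+1}=\dec(T,c_{n+1},h^m(\alpha,\cdot)\rest\delta_{n+1}).\]
This answer is legal. It extends $z_n$, since $\delta_n\in c_{n+1}$,
$y_{\delta_n}=x_n\subseteq z_n\in T$ and $\lh(x_n)\leq\delta_n<\lh(z_n)$. Its
length is at most $\delta_{n+1}$, since all the values being decoded lie in
$V_{\delta_{n+1}}$. As COM wins, $\bigcup_nx_n\in T$. Let $q(\alpha)$ name this
node; then $(\otimes)_\alpha$ holds.

Finally take $\alpha=\gamma$. A generic filter containing $q$ contains
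$\pi(a_0)$, and hence $p$. By $(*)$ it puts every $\delta_n$, and so $\delta$,
into $\dot C$. By the choice of $q(0)$ it puts $\delta$ into $S$.
\end{proof}

\section{The Axiom}

\begin{definition}
$\Ax(S)$ says that every pliable tree has a cofinal branch.
\end{definition}

\begin{theorem}\label{axiom}
Assume GCH. There is a forcing $\bK$ such that:
\begin{description}
\item[$(\alpha)$] $\bK$ adds a non-reflecting stationary
$S\subseteq S^\kappa_\omega$ and forces $\Ax(S)$;
\item[$(\beta)$] $\bK*\bR_S$ is $\kappa^+$-cc and has a $\kappa$-directed closed
dense subset of size $\kappa^+$;
\item[$(\gamma)$] $\bK$ preserves cofinalities and GCH.
\end{description}
\end{theorem}

\begin{proof}
Let $\bK=\bP_{\kappa^+}$, for an iteration as in \ref{iter}. By \ref{flat}, each
subset of $V_\kappa$ in the final extension appears at some stage
$\alpha<\kappa^+$, and each stage has at most $\kappa^+$ nice names for such
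sets. So bookkeeping lets us consider every pair $(T,E)$ at some stage. There we
force with $T$ if $E$ witnesses that $T$ is pliable, and with ${}^{<\kappa}2$
otherwise. Clause $(\alpha)$ follows from \ref{abs} and \ref{stat}. Clause
$(\beta)$ is \ref{flat}, and it implies $(\gamma)$.
\end{proof}

\begin{conclusion}\label{ext}
Under $\Ax(S)$, if $G$ has type $S$ and $|N|<\kappa$, then $\Ext(G,N)=0$.
\end{conclusion}

\begin{proof}
Apply \ref{example} to each extension of $N$ by $G$.
\end{proof}

\section{The other cardinals}

We begin with three preservation facts.

\begin{proposition}\label{cc}
Let $\rho$ be an infinite cardinal, and let a $\rho^+$-cc forcing $\bD$ force
that $G$ is free. Then $G$ is the union of a continuous chain whose factors have
size $\leq\rho$ and are forced by $\bD$ to be free. In particular, a group that
is free in a ccc extension is free.
\end{proposition}

\begin{proof}
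Fix a name for a basis. For $x\in G$ let $Z(x)$ be the set of those $y\in G$
that some condition forces to be a basis element occurring in $x$. Then
$|Z(x)|\leq\rho$ and $Z(x\pm x')\subseteq Z(x)\cup Z(x')$.

Consider the subgroups $A$ such that $Z(x)\subseteq A$ for all $x\in A$. Each is
forced to be spanned by a part of the basis. Their family is closed under
arbitrary sums, and every element of $G$ lies in a member of size $\leq\rho$.
Adding such members one at a time gives the chain. For the last assertion take
$\rho=\omega$, work above a suitable condition, and use \ref{groups}(1),(2).
\end{proof}

\begin{proposition}\label{R}
If $\kappa$ is inaccessible and $S\subseteq S^\kappa_\sigma$ is non-reflecting,
then $\bR_S$ preserves stationary subsets of $\kappa\setminus S$.
\end{proposition}

\begin{proof}
Let $A\subseteq\kappa\setminus S$ be stationary, let $r\in\bR_S$, and let
$\dot C$ name a club. Choose a limit $\delta\in A$ with $r\in V_\delta$ such
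that, for each $\xi<\delta$, every condition in $V_\delta$ has an extension in
$V_\delta$ forcing a member of $(\xi,\delta)$ into $\dot C$. Let $e$ be a club
of $\delta$ disjoint from $S$.

Above $r$, build an increasing sequence of conditions in $V_\delta$ with maxima
in $e$. At a successor step, force a point of $\dot C$ between the last maximum
and $\delta$, and then add a larger point of $e$. At a limit step take the
closure of the union. Stop when the maxima converge to $\delta$. The closure of
the union then forces $\delta\in\dot C$.
\end{proof}

\begin{definition}
For regular $\sigma<\nu$ let $\bF(\nu,\sigma)=\NR(\nu,\sigma)*\Add(\nu,\nu^+)$.
Let $\boxtimes(\nu)$ be the conjunction of:
\begin{description}
\item[(i)] for any $\nu$ stationary subsets of $\nu$ there is one sequence that
is a $\diamondsuit$-sequence on each of them;
\item[(ii)] for some regular $\sigma<\nu$, $S^\nu_\sigma$ has a non-reflecting
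stationary subset.
\end{description}
\end{definition}

\begin{proposition}\label{box}
Under GCH, $\bF(\nu,\sigma)$ forces $\boxtimes(\nu)$. Every cofinality
preserving $\nu$-cc forcing of size $\leq\nu$ preserves $\boxtimes(\nu)$.
\end{proposition}

\begin{proof}
Clause (ii) is clear in both cases. Any $\nu$ stationary sets in the extension
by $\bF(\nu,\sigma)$ depend on at most $\nu$ of the Cohen coordinates. As usual,
one further coordinate adds a sequence that is a $\diamondsuit$-sequence on all
of them, and the remaining $\nu$-closed forcing preserves this.

For the second assertion let the forcing be a subset of $\nu$, and let
$\dot A_i$, $i<\nu$, name stationary sets. For each condition $q$ the set
$A_{i,q}=\{\delta:q\nVdash\delta\notin\dot A_i\}$ is stationary. Take a sequence
$\langle d_\delta:\delta<\nu\rangle$ guessing subsets of $\nu\times\nu$ on every
$A_{i,q}$, and read each $d_\delta$ as a name. By the chain condition, a nice
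name $\dot X\subseteq\nu\times\nu$ restricts to a name for $\dot X\cap\delta$ at
club many $\delta$, and every new club includes an old one. So given $q$, $i$,
$\dot X$ and an old club, some $\delta\in A_{i,q}$ in that club has $d_\delta$
naming $\dot X\cap\delta$. An extension of $q$ forces $\delta\in\dot A_i$.
\end{proof}

\begin{hypothesis}
From now on $V\models{\rm GCH}$, $\kappa$ is supercompact, and
$\ell:\kappa\to V_\kappa$ is a Laver function \cite{La}. That is, for every $x$
and all large enough $\theta$ there is an elementary $j:V\to M$ with critical
point $\kappa$, $j(\kappa)>\theta$, ${}^\theta M\subseteq M$ and
$j(\ell)(\kappa)=x$.
\end{hypothesis}

\begin{definition}
Work in any universe of GCH, and let $\alpha$ be inaccessible.
\begin{enumerate}
\item An \emph{$\alpha$-core} is either a forcing given by \ref{axiom} at
$\alpha$, or $\NR(\alpha,\omega_2)$. In both cases $S$ denotes the
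non-reflecting set that it adds.
\item For regular $\lambda>\alpha$, $\bU(\alpha,\lambda)$ is the Easton support
iteration of the forcings $\bF(\nu,\alpha)$ over the regular
$\nu\in(\alpha,\lambda]$. The class iteration over all regular $\nu>\alpha$ is
$\bU(\alpha,\infty)$.
\item For an $\alpha$-core $\bK$ let
$\bQ(\bK,\lambda)=\bK*(\bU(\alpha,\lambda)\times\bR_S)$.
\end{enumerate}
\end{definition}

By \ref{NR}(1), $\bU(\alpha,\lambda)$ is $\alpha^+$-directed closed. This is why
the sets added above $\alpha$ consist of ordinals of cofinality $\alpha$. Since
$\bR_S$ adds no ${<}\alpha$-sequences, $\bU(\alpha,\lambda)$ is still
$\alpha$-directed closed after $\bK*\bR_S$. So by \ref{NR}(2) and \ref{axiom},
$\bQ(\bK,\lambda)$ has an $\alpha$-directed closed dense subset of size
$\lambda^+$.

\begin{definition}
$\bL$ is the Easton support iteration of length $\kappa$ that acts as follows at
a regular uncountable $\nu$.
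\begin{enumerate}
\item If $\nu$ lies in a block opened earlier, it does nothing.
\item Otherwise, suppose that $\nu$ is inaccessible and
$\ell(\nu)=(\lambda,\dot\bK)$, where $\lambda>\nu$ is regular and $\dot\bK$ is
an $\bL_\nu$-name for a $\nu$-core. Then it opens the block $(\nu,\lambda]$ and
forces with $\bQ(\bK,\lambda)*\bF(\nu,\omega)$.
\item In the remaining cases it forces with $\bF(\nu,\omega)$.
\end{enumerate}
Fix an $\bL$-name $\dot\bK$ for a $\kappa$-core. Let $W$ be a generic extension
of $V$ by $\bL*\bK*\bU(\kappa,\infty)$, and let $W_\lambda$ be the intermediate
extension by $\bL*\bK*\bU(\kappa,\lambda)$.
\end{definition}

In these iterations each step preserves cofinalities and GCH, and the step at
$\nu$ is $\nu$-strategically closed. The usual analysis of Easton support
iterations (see \cite{Cu}) therefore applies. It shows that $W$ is a model of
ZFC $+$ GCH with the cofinalities of $V$, and that the steps after $\nu$ add no
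$\nu$-sequences. In particular $W$ has the same $H(\kappa^+)$ as $V^{\bL*\bK}$,
and the same subsets of $\lambda$ as $W_\lambda$.

\begin{proposition}\label{exist}
In $W$, $\boxtimes(\nu)$ holds for all regular uncountable $\nu\neq\kappa$. In
$W$ and in its ccc extensions there are almost free groups in every regular
uncountable cardinal.
\end{proposition}

\begin{proof}
Each $\boxtimes(\nu)$ is forced by some $\bF(\nu,\sigma)$. Subsets of $\nu$ are
added afterwards only if $\nu$ lies in a block $(\alpha,\lambda]$, and then only
by $\bR_S*\bF(\alpha,\omega)$. That forcing is $\alpha^+$-cc of size $\alpha^+$,
so \ref{box} applies.

Clause (ii) of $\boxtimes$ also holds at $\kappa$, thanks to $\bK$, and it is
preserved by ccc forcing. The second assertion follows from \ref{groups}(4) by
induction on $\nu$.
\end{proof}

Thus $W$ has no weakly compact cardinals. What remains of the supercompactness
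of $\kappa$ is the following.

\begin{theorem}\label{reduce}
Let $\bB\in W$ be a ccc forcing of size $\leq\kappa$, possibly trivial, and let
$g$ be $\bB$-generic over $W$. In $W[g]$, every $\kappa$-free group is the union
of a continuous chain whose factors have type $S$.
\end{theorem}

\begin{proof}
We may assume $\bB\subseteq\kappa$. In $W$ let $\bD=\bR_S*\bF(\kappa,\omega)$.

\begin{claim}\label{D}
Over $W[g]$, the forcing $\bD$ is $\kappa^+$-cc, adds no ${<}\kappa$-sequences
of ordinals, and preserves stationary subsets of $\kappa\setminus S$.
\end{claim}

\begin{proof}[Proof of the claim]
First consider $\bD$ over $W$. The chain condition is clear. The forcing $\bR_S$
adds no ${<}\kappa$-sequences over $V^{\bL*\bK}$, and this depends only on
$H(\kappa^+)$. Together with \ref{R} and \ref{NR}(3), this gives the three
properties over $W$.

Consequently $\bB$ is ccc in $W^{\bD}$. So $\bD\times\bB$ is $\kappa^+$-cc, and
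the nice $\bB$-names in $W^{\bD}$ for ${<}\kappa$-sequences of ordinals belong
to $W$. This gives the first two assertions.

Suppose that $b\in\bB$ forces over $W$ that $\dot A\subseteq\kappa\setminus S$
is stationary. For each $b'\geq b$ the set $\{\xi:b'\nVdash\xi\notin\dot A\}$ is
a stationary subset of $\kappa\setminus S$ in $W$, hence also in $W^{\bD}$.
Every club added by $\bB$ over $W^{\bD}$ includes a club of $W^{\bD}$. So $b$
forces over $W^{\bD}$ that $\dot A$ is stationary.
\end{proof}

\begin{claim}\label{free}
If $G\in W[g]$ is $\kappa$-free, then $\bD$ forces over $W[g]$ that $G$ is free.
\end{claim}

\begin{proof}[Proof of the claim]
Let $d$ be $\bD$-generic over $W[g]$, and let $r$ be its part on $\bR_S$. Take a
regular $\lambda>\kappa$ such that, without loss of generality, the universe of
$G$ is a subset of $\lambda$. Nice $\bB$-names for subsets of $\lambda$ lie in
$W_\lambda$. So $G$ belongs to $W_\lambda[g]$ and is $\kappa$-free there. By
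\ref{D} it is still $\kappa$-free in $W_\lambda[r][g]$.

Choose $j:V\to M$ with ${}^{\lambda^+}M\subseteq M$, $j(\kappa)>\lambda^+$ and
$j(\ell)(\kappa)=(\lambda,\dot\bK)$. Then $j(\bL)$ begins with
\[\bL*\bQ(\bK,\lambda)*\bF(\kappa,\omega).\]
The generic object of $W_\lambda[d]$ is generic for this forcing over $M$. Let
$M_1\subseteq W_\lambda[d]$ be the resulting extension of $M$. By the closure of
$M$ it has the same subsets of $\lambda$ as $W_\lambda[d]$, so $G\in M_1[g]$.

All further generic filters are chosen over $W[g][d]$. Force with the rest of
$j(\bL)$, obtaining $M_2\supseteq M_1$, and lift $j$ to $V^{\bL}$. Consider the
generic filter on the $\kappa$-directed closed dense part of
$\bQ(\bK,\lambda)$. Its pointwise image under $j$ belongs to $M_2$, is directed,
and has size ${<}j(\kappa)$. So it has an upper bound. Forcing with
$j(\bQ(\bK,\lambda))$ above this bound, we lift $j$ to
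\[j:W_\lambda[r]\longrightarrow M_3.\]
The passage from $M_1$ to $M_3$ is $\lambda^+$-strategically closed, so it adds
no $\lambda$-sequences. In particular $\bB$ is ccc in $M_3$. By the product
lemma, $g$ is generic over $M_3$.

The maximal antichains of $\bB$ are countable subsets of $\kappa$, so $j$ fixes
them. Hence in $M_3$ the forcing $\bB$ is a complete suborder of the ccc forcing
$j(\bB)$. Force with the quotient, and lift $j$ to
\[j:W_\lambda[r][g]\longrightarrow M_4,\]
where $M_4$ is a ccc extension of $M_3[g]$.

In $M_4$ the group $j(G)$ is $j(\kappa)$-free, and $j\rest G\in M_4$ is an
isomorphism onto a subgroup of size ${<}j(\kappa)$. So $G$ is free in $M_4$, and
by \ref{cc} it is free in $M_3[g]$. A basis has a nice $\bB$-name of size
$\leq\lambda$ in $M_3$, and this name lies in $M_1$. Thus $G$ has a basis in
$M_1[g]\subseteq W[g][d]$.
\end{proof}

Work in $W[g]$. By the two claims and \ref{cc}, a $\kappa$-free group is the
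union of a continuous chain whose factors $H$ have size $\leq\kappa$ and are
forced by $\bD$ to be free. We check that each such $H$ has type $S$.

Since $\bD$ adds no ${<}\kappa$-sequences, any group that becomes free in a
$\bD$-extension is $\kappa$-free. This applies to $H$. Write $H$ as the union of
a continuous chain $\langle H_\alpha:\alpha<\kappa\rangle$ of subgroups of size
${<}\kappa$, and let
\[A=\{\alpha\in\kappa\setminus S:H/H_\alpha\text{ is not $\kappa$-free}\}.\]
In a $\bD$-extension $H/H_\alpha$ is free for club many $\alpha$, and no such
$\alpha$ is in $A$. By \ref{D}, $A$ is already non-stationary in $W[g]$. Now
apply \ref{reindex}.
\end{proof}

\section{The applications}

\begin{proof}[Proof of Theorem \ref{A}]
Take for $\bK$ the forcing of \ref{axiom}, and work in $W$. Clause (a) is
\ref{exist}. The axiom $\Ax(S)$ holds in $W$, being a statement about
$H(\kappa^+)$.

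Let $G$ be $\kappa$-free and $|N|<\kappa$. By \ref{reduce}, with $\bB$ trivial,
$G$ is the union of a continuous chain with factors of type $S$. By \ref{ext}
and Eklof's lemma, $\Ext(G,N)=0$. The case $N=\bZ$ says that $G$ is Whitehead.
Conversely, a Whitehead group is $\kappa$-free by \ref{groups}(3), since
$\boxtimes(\nu)$ holds for all regular uncountable $\nu<\kappa$. This proves
(b), and the chain just used proves (c).
\end{proof}

For Theorem \ref{B} we need a well known variant of the argument of \cite{Sh44}.

\begin{proposition}\label{MA}
Under Martin's Axiom, every $\aleph_2$-free group $G$ of size ${<}2^{\aleph_0}$
is Whitehead.
\end{proposition}

\begin{proof}
Given an epimorphism onto $G$ with kernel $\bZ$, force with the liftings of
finitely generated pure subgroups of $G$. Each finite subset of $G$ lies in such
a subgroup, and the quotient of two nested ones is free. So for each $x\in G$
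the conditions defined at $x$ are dense.

The domains of any $\aleph_1$ conditions lie in a pure subgroup of size
$\leq\aleph_1$, which is free. Fix a basis of it, and extend the conditions so
that their domains are spanned by finite parts of the basis. Uncountably many of
these parts form a $\Delta$-system. The span of the root has only countably many
liftings, so two of the conditions are compatible. Thus the forcing is ccc, and
Martin's Axiom gives a lifting of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\bK=\NR(\kappa,\omega_2)$. Let $\bB\in W$ be the usual ccc forcing of size
$\kappa$ for Martin's Axiom with $2^{\aleph_0}=\kappa$, and work in $W[g]$. By
\ref{exist} there are almost free groups in all regular uncountable cardinals.
Those of size $\aleph_1$ are Whitehead by \ref{groups}(5). For
$\aleph_2\leq\lambda<\kappa$, the $\lambda$-free groups of size $\lambda$ are
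Whitehead by \ref{MA}. It remains to show that every $\kappa$-free group is
Whitehead. By \ref{reduce} and Eklof's lemma we need only treat a group $G$ of
type $S$.

Let $\langle G_\alpha:\alpha<\kappa\rangle$ witness this. For $\alpha\notin S$
the factor $G_{\alpha+1}/G_\alpha$ is free. Let $\delta\in S$, and let
$A\subseteq G_{\delta+1}$ be a subgroup of size $\leq\aleph_1$. Since
$\cf(\delta)=\omega_2$, we have $A\cap G_\delta=A\cap G_\alpha$ for some
successor $\alpha<\delta$. So $(A+G_\delta)/G_\delta$ embeds into $G/G_\alpha$
and is free. Hence $G_{\delta+1}/G_\delta$ is $\aleph_2$-free of size
${<}\kappa$, and it is Whitehead by \ref{MA}. Eklof's lemma finishes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{A} cannot be obtained by forcing over $L$. Under GCH, if
$\cf(\lambda)>\omega$ then $\square_\lambda$ gives a non-reflecting stationary
subset of $S^{\lambda^+}_\omega$ carrying a diamond, and hence a
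$\lambda^+$-free non-Whitehead group (see \cite{EM}). So square fails at all
such $\lambda\geq\kappa$, including the singular ones. We have not determined
the exact consistency strength.
\item Under GCH our results give $\Go(\lambda)$ only from $\kappa$ on, and our
$\kappa$ is a limit of inaccessibles. We do not know whether in Theorem \ref{A}
it can be the first inaccessible.
\end{enumerate}
\end{remark}

\end{document}
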